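\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{fact}[lemma]{Fact}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\cH}{\mathcal H}
\newcommand{\II}{\mathrm{II}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Flexibility of quadratic points and\\ the hyperbolic Carath\'eodory conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ovsienko and Tabachnikov conjectured that a generic closed hyperbolic surface in $\RP^3$ has at least 8 quadratic points. We prove that the only restriction on such points is the sum of their indices: every closed connected hyperbolic or elliptic surface is a $C^2$-limit of smooth surfaces with any prescribed finite set of quadratic points and any prescribed indices having the right sum. In particular, tori without quadratic points are $C^2$-dense among hyperbolic tori, and ovaloids with a single quadratic point are $C^2$-dense among ovaloids. We also exhibit a sextic hyperbolic torus with no quadratic points and a quartic one with four. For the linearized problem, we prove the bound 8 for generic trigonometric polynomials of bidegree $(2,2)$ and show that it fails in every larger bidegree.
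\end{abstract}

\section{Introduction}

A plane oval cannot avoid being exceptionally close to a circle or to a conic. By two theorems of Mukhopadhyaya, now more than a century old, it has at least four vertices and at least six sextactic points. On a surface the role of vertices is played by umbilics, and Carath\'eodory conjectured that a convex closed surface has at least two of them.

The projective counterpart of an umbilic is a \emph{quadratic point}: a point at which a surface in $\RP^3$ has third-order contact with a quadric. Ovsienko and Tabachnikov \cite{OT} studied these points on closed \emph{hyperbolic} surfaces, those whose second quadratic form is everywhere non-degenerate and indefinite. Their main theorem concerns the perturbation of the hyperboloid $x_0x_3=x_1x_2$ defined by a doubly periodic function $f(u,v)$. It says that, to first order, the quadratic points are the solutions of
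\begin{equation}\label{Sys}
\left\{
\begin{array}{rcl}
f_{uuu}+f_u&=&0,\\[3pt]
f_{vvv}+f_v&=&0.
\end{array}
\right.
\end{equation}
They conjectured that this system has at least 8 solutions, and that a closed hyperbolic surface has at least 8 quadratic points. They checked the first statement for two families of trigonometric polynomials of bidegree $\le(2,2)$.

The known lower bounds for generic surfaces are topological. An isolated quadratic point has an integer index, and the sum of the indices is $0$ on a hyperbolic torus and $6$ on an ovaloid; see Panov \cite{Pa}, Craizer and Garcia \cite{CG}, Uribe-Vargas \cite{Ur}, and Kazarian and Uribe-Vargas \cite{KU}.\footnote{At elliptic points our index is three times the fractional index of \cite{CG,KU}.} Under a semi-homogeneity assumption, Craizer and Garcia showed that the index of an elliptic quadratic point is at most 3, so that an ovaloid has at least two such points. They conjectured that the bound on the index holds without this assumption.

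Two negative results are closest to our work. Freitas and Garcia \cite{FG} deformed the Clifford torus in $S^3$ into hyperbolic tori without quadratic points. Such tori project to immersed tori in $\RP^3$, although in \cite{Ur} the original conjecture is regarded as still open. Recently Alp\"oge, crediting J.-P.~Smith, announced smooth counterexamples to the Loewner and Carath\'eodory conjectures on umbilics; Ando and Umehara \cite{AU} describe these examples and give simpler ones. All these surfaces are particular perturbations of a homogeneous one. They lead to the following question.

\begin{itemize}
\item {\it Which configurations of quadratic points occur near an arbitrary surface?}
\end{itemize}

Our main result, Theorem \ref{Main}, answers it for finite configurations. \emph{Given a closed connected hyperbolic or elliptic surface, finitely many points on it, and integers attached to them with sum $0$ or $6$ respectively, there is an arbitrarily $C^2$-close smooth surface with exactly these quadratic points and these indices.} The $C^2$-topology cannot be replaced by the $C^3$-topology. If the initial surface is a quadric, however, the perturbation can be made $C^\infty$-small. Thus every even number, including zero, is the number of quadratic points of a generic hyperbolic torus, and the conjecture of \cite{CG} fails for smooth surfaces. There is also a version for surfaces with boundary.

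The proof rests on an $h$-principle (Theorem \ref{Hpr}) for the condition $P(f)\ne0$, where $P$ is a differential operator with two components acting on a function of two variables. This condition is not ample, so Gromov's convex integration theorem \cite{Gr,EM} does not apply to it, but we borrow from that theory the use of fast oscillations. The idea of starting from a doubly periodic ``seed'' comes from the examples of Alp\"oge--Smith and Ando--Umehara, where the seed has nowhere vanishing trace-free Hessian. We construct seeds for a general class of operators, with values avoiding any given sector of angle less than $\pi$. This stronger property allows us to graft them onto an arbitrary surface. The argument applies to umbilics as well; see the Appendix.

In the last two sections we return to the hyperboloid. We write down a sextic torus in $\RP^3$ with no quadratic points, in the spirit of \cite{FG}, and a quartic torus with exactly four (Theorem \ref{Alg}). Finally, we prove the conjectured bound 8 for system (\ref{Sys}) for generic $f$ in the whole space of bidegree $\le(2,2)$, and show that it goes no further (Theorem \ref{Eight}). We do not know the least number of quadratic points on a quartic hyperbolic torus, nor whether a real-analytic ovaloid can have only one.

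\section{Local analysis}

Functions and surfaces are $C^\infty$-smooth, and surfaces are oriented. We fix an orientation and the round metric on $\RP^3$.

\subsection{Quadratic points as zeros of a differential operator}

Let us first describe the operators that we need. An operator $P$ from functions on a surface $\Sigma$ to sections of a rank 2 bundle $E$ is \emph{quasi-linear of order $k$} if locally
\begin{equation}\label{QL}
P(f)=\sum_{|\alpha|=k}A_\alpha(j^{k-1}f)\,\partial^\alpha f+B(j^{k-1}f),
\end{equation}
where $A_\alpha$ and $B$ are smooth on an open set of $(k-1)$-jets (a jet includes its base point). Its \emph{symbol} at a point $x$ is the map
$$
\sigma_x^f:T_x^*\Sigma\to E_x,\qquad
\sigma^f_x(\xi)=\sum A_\alpha\big(j^{k-1}f(x)\big)\,\xi^\alpha .
$$
In coordinates, $\sigma_x^f(\partial)$ denotes the corresponding operator with constant coefficients.

\begin{definition}
A pair $\sigma=(p,q)$ of real binary forms of degree $k\ge2$ is \emph{admissible} if $p$ and $q$ have no common zero in $\C^2\setminus0$ and the map $\sigma:\R^2\setminus0\to\R^2\setminus0$ has non-zero degree. A quasi-linear operator is admissible if all its symbols are.
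\end{definition}

This condition is open and does not depend on coordinates.

Now let $M\subset\RP^3$ be a compact \emph{non-degenerate} surface, that is, one whose second quadratic form $\II$ is everywhere non-degenerate. In the affine chart given by central projection to the tangent space of $\RP^3$ at $m\in M$, the surface is
\begin{equation}\label{Monge}
z=Q(x,y)+C(x,y)+O(4),
\end{equation}
where $2Q$ and $6C$ are the values at $m$ of the quadratic form $\II$ and the cubic form $\nabla\II$. The quadrics having second-order contact with $M$ at $m$ are $z=Q+z(\gamma x+\delta y+\kappa z)$. Therefore $m$ is quadratic if and only if $Q$ divides $C$.

Let $E_m$ be the plane of cubic forms on $T_mM$ that are trace-free with respect to $Q$. It is spanned by $x^3,y^3$ if $Q=xy$, and by the real and imaginary parts of $(x+iy)^3$ if $Q=\pm(x^2+y^2)$. In both cases it is complementary to the multiples of $Q$; cf.\ \cite{KU}.

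For a $C^2$-small function $f$ on $M$, let $M_f$ be its normal graph. Pull the forms $\II_f$ and $\nabla\II_f$ of $M_f$ back to $M$, and define $P(f)$ as the projection of $\nabla\II_f$ to $E$ along the multiples of $\II_f$.

\begin{fact}\label{Op}
The zeros of $P(f)$ are the quadratic points of $M_f$. On sufficiently small 2-jets, $P$ is an admissible operator of order 3.
\end{fact}

\begin{proof}
The first statement was explained above. The form $\II_f$ and the connection of $M_f$ depend smoothly on the 2-jet of $f$, so $P$ has the form (\ref{QL}). If the 2-jet of $f$ vanishes at $m$, then passing to $M_f$ adds the cubic part of $f$ to $C$. Hence $\sigma^0_m(\xi)$ is the projection of $\xi^3$ to $E_m$. In the above bases it equals
\begin{equation}\label{Symb}
(\xi_1^3,\ \xi_2^3)\qquad\hbox{or}\qquad
\textstyle\frac14\big(\re(\xi_1+i\xi_2)^3,\ \im(\xi_1+i\xi_2)^3\big),
\end{equation}
in the hyperbolic and the elliptic case respectively. These pairs are admissible, and the maps have degrees 1 and 3.
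\end{proof}

Orient $E$ so that the degree of the symbol is positive. The \emph{index} of an isolated quadratic point is the index of the corresponding zero of $P(f)$. It is intrinsic to $M_f$, since projection along the multiples of $\II_f$ identifies $E$ with the analogous oriented bundle of $M_f$. The point is \emph{simple} if the zero is transversal.

Suppose that $M$ is connected and has no quadratic points on its boundary, which may be empty. Denote by $e(M)$ the Euler number of $E$ relative to the section $P(0)|_{\partial M}$. If the quadratic points are isolated, this is the sum of their indices. Applying the symbol to a generic 1-form, we see that for closed $M$ the number $e(M)$ is $\chi(M)$ times the degree of the symbol. A closed hyperbolic surface carries a field of asymptotic directions and is a torus. A closed elliptic surface has positive Gauss curvature and is a sphere. So $e(M)=0$ in the first case and $e(M)=6$ in the second.

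\subsection{Fast oscillations}

The following computation is standard in convex integration.

\begin{lemma}\label{Osc}
Let $P$ be quasi-linear of order $k$, let $\rho$ have compact support in a chart, and let $F$ be a doubly periodic function on $\R^2$. Then $g_\eps(x)=\eps^k\rho(x)F(x/\eps)$ has $C^{k-1}$-norm $O(\eps)$, and, uniformly in $x$,
$$
P(f+g_\eps)(x)=P(f)(x)+\rho(x)\,\big(\sigma^f_x(\partial)F\big)(x/\eps)+O(\eps).
$$
\end{lemma}

\begin{proof}
One has $\partial^\alpha g_\eps=O(\eps)$ for $|\alpha|<k$, and $\partial^\alpha g_\eps=\rho\,(\partial^\alpha F)(x/\eps)+O(\eps)$ for $|\alpha|=k$. Substitute these into (\ref{QL}).
\end{proof}

\subsection{Periodic seeds}

If $F$ is doubly periodic, then $\sigma(\partial)F$ has zero mean and cannot take its values in an open half-plane. We show that it can come arbitrarily close to doing so.

\begin{proposition}\label{Seed}
Let $\sigma$ be admissible, and let $K\subset\R^2$ be a closed sector of angle less than $\pi$ with vertex $0\in K$. There is a function $F$, periodic with respect to a lattice in $\R^2$, such that $\sigma(\partial)F$ takes no value in $K$.
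\end{proposition}

\begin{proof}
Choose a linear function $\ell$ that is negative on $K\setminus0$. Since $\sigma$ has non-zero degree, $\ell(\sigma(\xi))=0$ for some $\xi\neq0$. Take linear coordinates $(s,t)$ with $ds=\xi$, and coordinates $(a,b)$ in the target with $a=\ell$ and $\sigma(ds)=(0,1)$. Then
$$
K\subset\{a\le-\delta|b|\}
$$
for some $\delta>0$. Write $\sigma=(p,q)$, and use the same letters for the operators $p(\partial_s,\partial_t)$ and $q(\partial_s,\partial_t)$. The coefficient of $\partial_s^k$ is $0$ in $p$ and $1$ in $q$.

For a non-zero integer $n$, the three polynomials
$$
p(X,in),\qquad X\,p(X,in),\qquad q(X,in)
$$
are linearly independent over $\C$. Indeed, the first is non-zero and coprime to the third. A relation $q=(\alpha+\beta X)p$ would force $p(X,in)$ to be constant, whereas $q(X,in)$ has degree $k\ge2$.

It follows that, by choosing a polynomial $\phi$, we can make the restrictions to a line $s=s_0$ of the three functions
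$$
p\big(\phi(s)e^{int}\big),\qquad \partial_s\,p\big(\phi(s)e^{int}\big),\qquad q\big(\phi(s)e^{int}\big)
$$
equal to any three prescribed multiples of $e^{int}$. Do this for $s_0=0,\pi$ and $n=1,2$, take real parts, and use cut-off functions of $s$. We obtain functions $G$ and $H$, $2\pi$-periodic in $s$ and $t$, such that on the lines $\sin s=0$
$$
pG=0,\qquad \partial_s\,pG=\cos s\cos t,\qquad qG=-2\cos t,\qquad pH=-\cos2t .
$$
Then $pG=m\sin s$, where $m$ is smooth, periodic, and equal to $\cos t$ on these lines. On the same lines $pH-m\,qG=2\cos^2t-\cos2t=1$. Hence
$$
pH-m\,qG=1+m_1\sin s
$$
everywhere, for some smooth periodic function $m_1$.

Put $F=\sin(s-k\pi/2)+\eta G+\eta^2H$. Then
$$
pF=\eta\, m\sin s+\eta^2pH,\qquad qF=\sin s+\eta\,qG+\eta^2qH,
$$
and therefore
$$
pF-(\eta m+\eta^2m_1)\,qF=\eta^2+O(\eta^3).
$$
For small $\eta\ne0$ the right-hand side is positive and $|\eta m+\eta^2m_1|\le\delta$. So $pF>-\delta|qF|$ everywhere.
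\end{proof}

\section{Elimination of zeros: an $h$-principle}

In this section we remove all the zeros of $P(f)$ whenever topology allows it.

\begin{theorem}\label{Hpr}
Let $P$ be an admissible operator of order $k$ on $\Sigma$, and let $f$ be a function in its domain. Let $D\subset\Sigma$ be a compact surface, possibly with boundary, and let $W$ be a continuous nowhere vanishing section of $E$ over $D$ with $W=P(f)$ on $\partial D$. Then there are arbitrarily $C^{k-1}$-small functions $g$, supported in the interior of $D$, such that $P(f+g)$ has no zeros on $D$ and is homotopic to $W$, relative to $\partial D$, through nowhere vanishing sections.
\end{theorem}

\begin{proof}
Fix a Euclidean structure on $E$. For $x\in D$, let $U_x\subset E_x$ be the open sector of non-zero vectors making an angle less than $\pi/4$ with $W(x)$, and put $K_x=-\overline{U_x}$. We will arrange that
\begin{equation}\label{Goal}
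P(f+g)(x)\notin K_x\qquad\hbox{for all }x\in D.
\end{equation}
The linear homotopy from $W$ to $P(f+g)$ then has no zeros.

The set $Z=\{x\in D: P(f)(x)\notin U_x\}$ is compact and lies in the interior of $D$. Let $x_0\in Z$. The symbol at $x_0$ has non-zero degree, so the preimage of $U_{x_0}$ under it is a non-empty open set. We can thus choose local coordinates $(x_1,x_2)$ such that $dx_1$ and $dx_2$ lie in this preimage. Proposition \ref{Seed} provides a seed $F$ for the symbol at $x_0$ and the sector $K_{x_0}$. By compactness of the period torus, the conditions
\begin{equation}\label{Open}
\sigma^h_x(dx_1),\ \sigma^h_x(dx_2)\in U_x,\qquad
\big(\sigma_x^h(\partial)F\big)(y)\notin K_x\ \hbox{ for all }y
\end{equation}
hold for all $x$ in a neighbourhood $V\subset\operatorname{int}D$ of $x_0$ and all $h$ sufficiently $C^{k-1}$-close to $f$. Take a closed coordinate square $R\subset V$ centered at $x_0$.

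Cover $Z$ by the interiors of finitely many such squares $R_1,\dots,R_N$, with neighbourhoods $V_j$ and seeds $F_j$. Let $\Gamma$ be the union of their sides and $A=D\setminus\bigcup\operatorname{int}R_j$. We make finitely many corrections to $f$, each as $C^{k-1}$-small as we wish, so that (\ref{Open}) stays valid. The current function is denoted by $h$.

\medskip
{\it Step 1: one can achieve $P(h)\in U$ on $A\cup\Gamma$.}
This holds initially on $A$, and we add the sides one at a time. Suppose that $P(h)\in U$ on a compact set $S$, and let $I$ be a side of $R_j$. After translating and renaming the coordinates, $I$ lies on the line $x_1=0$. Choose $\rho$ with compact support in $V_j$ such that $0\le\rho\le1$ and $\rho=1$ on $I$. Put $w=\sigma^h(dx_1)$.

Since $w\in U$ on $V_j$, there are $\lambda,\delta>0$ such that
$$
P(h)+\lambda w\in U\ \hbox{ on }I,\qquad P(h)-\delta\rho w\in U\ \hbox{ on }S.
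$$
Each $U_x$ is a convex cone, so these inclusions persist when a non-negative multiple of $w$ is added. Take a periodic function $\phi$ with
$$
\phi^{(k)}(0)\ge\lambda,\qquad \phi^{(k)}\ge-\delta ;
$$
for $\phi^{(k)}$ one can use a tall narrow bump minus its mean value. By Lemma \ref{Osc}, adding $\eps^k\rho\,\phi(x_1/\eps)$ to $h$ replaces $P(h)$ with
$$
P(h)+\rho\,\phi^{(k)}(x_1/\eps)\,w+O(\eps).
$$
Over $S\cup I$, the sum of the first two terms stays in a compact subset of $U$ independent of $\eps$. For small $\eps$ the required inclusion therefore holds on $S\cup I$.

\medskip
{\it Step 2: inserting the seeds.}
Now the compact set $Z'=\{x\in D:P(h)(x)\notin U_x\}$ misses $A\cup\Gamma$. Hence it is covered by the pairwise disjoint open sets
$$
\Omega_j=\operatorname{int}R_j\setminus(R_1\cup\dots\cup R_{j-1}),
$$
and each $Z'_j=Z'\cap\Omega_j$ is compact. Choose $\rho_j\ge0$ with compact support in $\Omega_j$ and equal to 1 on $Z'_j$. Add to $h$ the function $\lambda\eps^k\sum\rho_j(x)F_j(x/\eps)$, each term being written in its own chart. On the support of $\rho_j$, this replaces $P(h)(x)$ with $T(x,x/\eps)+O(\eps)$, where
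$$
T(x,y)=P(h)(x)+\lambda\,\rho_j(x)\,\big(\sigma^h_x(\partial)F_j\big)(y).
$$
We claim that $T(x,y)\notin K_x$ if $\lambda$ is large.

For $x\in Z'_j$, the distance from $(\sigma^h_x(\partial)F_j)(y)$ to the cone $K_x$ is at least some constant $c>0$. It suffices to take $\lambda c>\max_D|P(h)|$.

For $x\notin Z'$, we have $P(h)(x)\in U_x$. If $T(x,y)$ were in $K_x$, then the second term of $T$ would lie in $K_x-U_x\subset K_x\setminus0$. This contradicts (\ref{Open}).

Fix such a $\lambda$. By compactness, $T$ stays at a positive distance from $K$. Outside the supports of the $\rho_j$ nothing has changed, and there $P(h)\in U$. So (\ref{Goal}) holds for small $\eps$.
\end{proof}

\begin{remark}
The assumption $k\ge2$ was used only in Proposition \ref{Seed}. It is essential: the differential of a function on the torus always has zeros.
\end{remark}

\section{Surfaces with prescribed quadratic points}

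\subsection{Isolated zeros of arbitrary index}

Let $L=\sigma(\partial)$, where $\sigma$ is an admissible pair of forms of degree $k$.

\begin{definition}
A function $g$ defined near $0\in\R^2$ is a \emph{model of index $n$} for $\sigma$ if its $k$-jet at $0$ vanishes, $Lg$ has an isolated zero of index $n$ at $0$, and
\begin{equation}\label{Model}
\sum_{j<k}|D^jg|+|x|\,|D^kg|=o(|Lg|)\qquad\hbox{as }x\to0 .
\end{equation}
\end{definition}

\begin{example}\label{Quartics}
For $k=3$, a quartic form $g$ is a model as soon as the linear map $Lg$ is invertible. For the first symbol in (\ref{Symb}), the forms $x^4\pm y^4$ have indices $\pm1$. For the second, $L=2\partial_{\bar w}^3$ with $w=x+iy$, and the forms $\re(w\bar w^3)$ and $\re w^4$ have indices $1$ and $-1$.
\end{example}

\begin{lemma}\label{Stable}
Let $P$ be admissible, let $P(f_0)=0$ near the origin, and let $g$ be a model of index $n$ for $\sigma_0^{f_0}$. There is a disc in which, for every $\eps\in(0,1]$, the origin is the only zero of $P(f_0+\eps g)$. Its index is $n$. For the models of Example \ref{Quartics} this zero is transversal.
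\end{lemma}

\begin{proof}
Subtract $P(f_0)=0$ from $P(f_0+\eps g)$ in (\ref{QL}). The difference between the result and $\eps Lg$ is at most a constant times $\eps$ times the left-hand side of (\ref{Model}). So $P(f_0+\eps g)=\eps\,(Lg+o(|Lg|))$, uniformly in $\eps$.
\end{proof}

\begin{proposition}\label{Flat}
For every admissible $\sigma$ and every $n\in\Z$ there is a model of index $n$, all of whose derivatives vanish at the origin.
\end{proposition}

\begin{proof}
We construct self-similar solutions of increasing orders and then join them.

Let $d>k$ be an integer, and let $\Sigma$ be the torus obtained from $\R^2\setminus0$ by identifying $x$ with $x/2$. The formula $h\mapsto|x|^{k-d}L(|x|^dh)$ defines a linear operator on $\Sigma$ with values in $\R^2$ and admissible symbol $|x|^k\sigma$. Apply Theorem \ref{Hpr} with $D=\Sigma$ and $W=(\cos n\theta,\sin n\theta)$, where $\theta$ is the polar angle. We obtain a function $g_d=|x|^dh$ on $\R^2\setminus0$ such that
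$$
g_d(x/2)=2^{-d}g_d(x),\qquad Lg_d\neq0,
$$
and $Lg_d$ has winding number $n$ around the origin.

The winding numbers for $g_d$ and $g_{d+1}$ agree. Hence Theorem \ref{Hpr}, applied to $L$ on the annulus $\frac12\le|x|\le1$, gives a function $\tilde g_d$ on $\R^2\setminus0$ with $L\tilde g_d\ne0$ that equals $g_d$ near $\{|x|\ge1\}$ and $g_{d+1}$ near $\{|x|\le\frac12\}$. By self-similarity there is $C_d\ge1$ such that, for $0<|y|\le1$ and $j\le d$,
\begin{equation}\label{Bounds}
|y|^j|D^j\tilde g_d(y)|\le C_d|y|^{d+1},\qquad
|y|^k|L\tilde g_d(y)|\ge C_d^{-1}|y|^{d+1}.
\end{equation}

Choose successively radii $r_{k+1},r_{k+2},\dots$, all negative powers of 2, and put
$$
c_{k+1}=r_{k+1}^{k+1},\qquad c_{d+1}=c_d\,(r_{d+1}/r_d)^{d+1}.
$$
Taking each radius small enough, we ensure that
$$
r_{d+1}\le r_d/4,\qquad C_d^2\,r_d\le1/d,\qquad c_d\le r_d^{d-1}.
$$
Define
$$
g(x)=c_d\,\tilde g_d(x/r_d)\qquad\hbox{for }r_{d+1}\le|x|\le r_d .
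$$
Near the circle $|x|=r_{d+1}$ both adjacent formulas give $c_d\,g_{d+1}(x/r_d)$. So $g$ is smooth in a punctured disc, and $Lg$ is non-zero there and has winding number $n$.

On the $d$-th annulus, (\ref{Bounds}) implies
$$
|D^jg|\le C_d\,c_d\,r_d^{-j}\le1/d\quad (j\le d-2),\qquad
|D^jg|\le C_d^2\,|x|^{k-j}|Lg|\quad(j\le k).
$$
By the first inequality, all derivatives of $g$ tend to zero at the origin, so $g$ extends smoothly. By the second, the left-hand side of (\ref{Model}) is at most $(k+1)|Lg|/d$ on this annulus.
\end{proof}

\subsection{Realization of configurations}

\begin{theorem}\label{Main}
Let $M\subset\RP^3$ be a compact connected non-degenerate surface with no quadratic points on its (possibly empty) boundary. Let $m_1,\dots,m_N$, $N\ge0$, be distinct interior points of $M$, and let $n_1,\dots,n_N$ be integers with
$$
n_1+\dots+n_N=e(M).
$$

(i) There are smooth non-degenerate surfaces, arbitrarily $C^2$-close to $M$ and equal to $M$ near the boundary, whose quadratic points are exactly $m_1,\dots,m_N$, with indices $n_1,\dots,n_N$. The points with $n_i=\pm1$ can be made simple.

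(ii) If $M$ is a closed quadric, these surfaces can be chosen arbitrarily $C^\infty$-close to $M$.
\end{theorem}

\begin{proof}
Part (i). Let $P$ be the operator of Fact \ref{Op}. In the chart (\ref{Monge}) centered at $m_i$, the quadric $z=Q(x,y)$ is locally a normal graph $M_{f_i}$. The 2-jet of $f_i$ at $m_i$ vanishes, and $P(f_i)=0$. Let $g_i$ be a model of index $n_i$ for the symbol at $m_i$. We take it from Example \ref{Quartics} if $n_i=\pm1$, and from Proposition \ref{Flat} otherwise.

Cut off each $f_i+g_i$ at distance of order $r$ from $m_i$, and let $f$ be the sum of the resulting functions. Since the 2-jets at the points $m_i$ vanish, $\|f\|_{C^2}=O(r)$. Fix a small $r$. By Lemma \ref{Stable}, there are disjoint closed discs $\Delta_i$ centered at $m_i$ such that $m_i$ is the only zero of $P(f)$ in $\Delta_i$, and its index is $n_i$.

The surface $D=M\setminus\bigcup\operatorname{int}\Delta_i$ is connected, and the Euler number of $E|_D$ relative to $P(f)|_{\partial D}$ is $e(M)-\sum n_i=0$. Hence $P(f)|_{\partial D}$ extends to a nowhere vanishing section over $D$. Theorem \ref{Hpr} gives a $C^2$-small function $g$, supported inside $D$, for which $P(f+g)$ has no zeros on $D$. The surface $M_{f+g}$ is as required.

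Part (ii). Now $P(0)=0$. The linearization $P'$ of $P$ at $0$ is a linear admissible operator with the same symbol. Repeat the above construction for $P'$, with $f_i=0$. It gives a function $h$ that equals $g_i$ near $m_i$ and such that $P'(h)$ vanishes only at the points $m_i$.

By Lemma \ref{Stable}, in fixed discs around these points $P(\eps h)$ vanishes only at the centers, with the prescribed indices. Outside the discs, $P(\eps h)=\eps P'(h)+O(\eps^2)$ is non-zero for small $\eps>0$. The surfaces $M_{\eps h}$ are as required.
\end{proof}

\begin{corollary}
Let $M$ be a closed connected non-degenerate surface, and let $r\ge0$ be an integer.

(i) If $M$ is hyperbolic, it is a $C^2$-limit of real-analytic hyperbolic surfaces with exactly $2r$ quadratic points, all simple.

(ii) If $M$ is elliptic, it is a $C^2$-limit of real-analytic elliptic surfaces with exactly $6+2r$ quadratic points, all simple. It is also a $C^2$-limit of smooth elliptic surfaces with exactly one quadratic point, of index 6.
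\end{corollary}

\begin{proof}
Apply Theorem \ref{Main} with all $n_i=\pm1$, or with $N=1$ and $n_1=6$. If all quadratic points are simple, a $C^4$-small perturbation changes neither this property nor their number. We may therefore pass to a real-analytic approximation.
\end{proof}

For the same reason, the surfaces in (i) can be taken generic in the sense of \cite{OT}. Since simple points have index $\pm1$, no other numbers of quadratic points occur on generic closed connected non-degenerate surfaces.

\begin{remark}
A quadratic point of non-zero index cannot be removed by a $C^3$-small perturbation, because $P(f)$ then changes little in the $C^0$-norm. So the topology in Theorem \ref{Main}(i) is optimal.
\end{remark}

\begin{remark}
Let $H$ be a component of the hyperbolic domain of a generic closed surface. Kazarian and Uribe-Vargas \cite[Theorem 1]{KU} proved that the indices of the quadratic points in $H$ add up to $\chi(H)$, so there are at least $|\chi(H)|$ such points. Apply Theorem \ref{Main} to $H$ with a thin collar removed. This shows that the bound is attained after a $C^2$-small perturbation that does not move the parabolic curve.
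\end{remark}

\section{Small perturbations of the hyperboloid:\\ a sextic and a quartic}

As in \cite{OT}, we parametrize the hyperboloid $\cH=\{x_0x_3=x_1x_2\}$ by the unit vectors
$$
\textstyle
(x_0,x_1,x_2,x_3)=\big(\cos\frac u2\cos\frac v2,\ \cos\frac u2\sin\frac v2,\ \sin\frac u2\cos\frac v2,\ \sin\frac u2\sin\frac v2\big),
$$
where $u,v\in\R/2\pi\Z$. Let $F$ and $G$ be homogeneous polynomials with $\deg F=\deg G+2$ and $G>0$ on the unit sphere. Consider the real algebraic surface
\begin{equation}\label{Pencil}
(x_0x_3-x_1x_2)\,G=\eps F .
\end{equation}
At signed distance $h$ from $\cH$ on the unit sphere, one has $x_0x_3-x_1x_2=\frac12\sin2h$. Hence, for small $\eps$, the whole surface (\ref{Pencil}) is the normal graph of a function $\eps f+O(\eps^2)$, where $f=(F/G)|_{\cH}$ and the remainder is estimated in $C^\infty$. In particular it is an embedded hyperbolic torus.

The next statement is the linearization theorem of \cite[Theorem 2]{OT}. We include a short proof in our notation.

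\begin{lemma}\label{Lin}
In the basis $du^3,dv^3$ of $E$, the linearization of $P$ at $\cH$ is
$$
P'(f)=(f_{uuu}+f_u,\ f_{vvv}+f_v).
$$
\end{lemma}

\begin{proof}
Translations in $u$ and $v$ come from isometries, so $P'$ has constant coefficients. By (\ref{Symb}), the difference of the two sides has order at most 2. The operator $P$ vanishes on quadrics, so the case $G=1$ of (\ref{Pencil}) shows that $P'$ annihilates the restrictions of quadratic forms. These span the functions $e^{i(nu+mv)}$ with $|n|,|m|\le1$, which the right-hand side annihilates as well. A polynomial of degree at most 2 in $(n,m)$ vanishing at these nine points is zero.
\end{proof}

Consequently, if all solutions of (\ref{Sys}) for $f=(F/G)|_\cH$ are simple (in particular, if there are none), then for small $\eps\ne0$ the surface (\ref{Pencil}) has the same number of quadratic points, all simple.

Introduce complex coordinates
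$$
z_1=(x_0-x_3)+i(x_1+x_2),\qquad z_2=(x_0+x_3)+i(x_2-x_1).
$$
One has $|z_1|^2+|z_2|^2=2|x|^2$, and on $\cH$ one has $z_1^2=e^{i(u+v)}$ and $z_1^3\bar z_2=e^{i(u+2v)}$.

\begin{theorem}\label{Alg}
(i) For small $\eps\neq0$, the sextic
$$
(x_0x_3-x_1x_2)\big(2|x|^4+\re z_1^3\bar z_2\big)=\eps\,|x|^2\im z_1^3\bar z_2
$$
is an embedded hyperbolic torus in $\RP^3$ without quadratic points.

(ii) For small $\eta\ne0$, and $\eps\ne0$ sufficiently small depending on $\eta$, the quartic
$$
(x_0x_3-x_1x_2)\big(|x|^2+\eta\re z_1^2\big)=\eps\re z_1^3\bar z_2
$$
is an embedded hyperbolic torus with exactly four quadratic points, all simple.
\end{theorem}

\begin{proof}
Part (i). We have $G>0$ because $|z_1^3\bar z_2|\le\frac{3\sqrt3}4|x|^4$. Here
$$
f=\phi(u+2v),\qquad \phi(t)=\frac{\sin t}{2+\cos t}.
$$
System (\ref{Sys}) reads $\phi'''+\phi'=8\phi'''+2\phi'=0$, that is, $\phi'=\phi'''=0$. The derivative $\phi'=(1+2\cos t)/(2+\cos t)^2$ vanishes only when $\cos t=-\frac12$, and at these points
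$$
\phi'''=-\frac{2\cos t}{(2+\cos t)^2}-\frac{8\sin^2t}{(2+\cos t)^3}=-\frac43 .
$$
So there are no solutions.

Part (ii). We have $G>0$ for $|\eta|<\frac12$, and
$$
f=\frac{\cos(u+2v)}{1+\eta\cos(u+v)}
=\cos(u+2v)-\frac\eta2\big(\cos(2u+3v)+\cos v\big)+O(\eta^2).
$$
Therefore, with remainders estimated in $C^\infty$,
\begin{align*}
\eta^{-1}(f_{uuu}+f_u)&=-3\sin(2u+3v)+O(\eta),\\
f_{vvv}+f_v&=6\sin(u+2v)+O(\eta).
\end{align*}
The limit system has the four simple solutions $u,v\in\{0,\pi\}$, and so the system for small $\eta$ has exactly four, all simple.
\end{proof}

\begin{remark}
In \cite[Section 4]{OT}, quartic perturbations of $\cH$ are identified with trigonometric polynomials of bidegree $\le(2,2)$. This identification corresponds to the choice $G=|x|^2$ in (\ref{Pencil}). The quartic above uses a different positive quadratic form, which is why it does not contradict the next theorem.
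\end{remark}

\section{The main system: second harmonics}

We now determine for which trigonometric polynomials the conjectured bound is correct.

\begin{theorem}\label{Eight}
Let
$$
f=\sum_{|n|,|m|\le2}f_{n,m}\,e^{i(nu+mv)}
$$
be real, and suppose that all solutions of (\ref{Sys}) are simple. Then there are at least 8 of them on the torus.
\end{theorem}

\begin{proof}
Put $\Phi(v)=\sum_mf_{2,m}e^{imv}$ and $\Psi(u)=\sum_nf_{n,2}e^{inu}$. Then
$$
f_{uuu}+f_u=12\im\big(e^{2iu}\Phi(v)\big),\qquad
f_{vvv}+f_v=12\im\big(e^{2iv}\Psi(u)\big).
$$
Small changes of $f_{2,0}$, $f_{0,2}$ and their conjugates preserve the number of solutions. So we may assume that $\Phi$ and $\Psi$ have no real zeros. Write
$$
\arg\Phi=\mu v+\phi(v),\qquad \arg\Psi=\nu u+\psi(u),
$$
with $\mu,\nu\in\Z$ and periodic $\phi,\psi$. The function $e^{2iv}\Phi$ is a polynomial of degree at most 4 in $e^{iv}$, with $\mu+2$ roots in the unit disc. Hence $|\mu|\le2$, and likewise $|\nu|\le2$. The system becomes
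\begin{equation}\label{Phases}
2u+\mu v+\phi(v)\in\pi\Z,\qquad \nu u+2v+\psi(u)\in\pi\Z .
\end{equation}

\medskip
{\bf A}. Suppose that $\mu\nu\ne4$, so that $\mu\nu\le2$. The left-hand sides of (\ref{Phases}) define a map $\R^2\to\R^2$ that differs by a periodic map from a linear map $\Lambda$ of determinant $4-\mu\nu\ge2$. It is therefore surjective. Points of $\pi\Z^2$ that are distinct modulo $\Lambda(2\pi\Z^2)$ have preimages that are distinct on the torus. This gives at least $4(4-\mu\nu)\ge8$ solutions.

\medskip
{\bf B}. Suppose that $\mu\nu=4$. The intersection number of the two curves is now zero, and we compare areas instead, as in the Poincar\'e--Birkhoff theorem. Replacing $v$ by $-v$ if necessary, assume that $\mu=\nu=2$. All four roots then lie in the unit disc:
$$
\Phi(v)=f_{2,2}\,e^{2iv}\prod_{l=1}^4\big(1-w_le^{-iv}\big),\qquad |w_l|<1 .
$$
The principal argument of each of the four factors has zero mean. Its derivative is
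$$
\re\frac1{1-w_le^{-iv}}-1>-\frac12 .
$$
So $\phi'>-2$, and we may take $\phi$ to have mean value $c=\arg f_{2,2}$. The leading coefficient of $\Psi$ is also $f_{2,2}$, so we may take $\psi$ to have the same mean value $c$.

The first condition in (\ref{Phases}) holds on the four disjoint closed curves
$$
u=u_j(v)=\frac{j\pi}2-v-\frac{\phi(v)}2,\qquad j=0,1,2,3 .
$$
The second holds at every zero of the periodic function $h_j(v)=\psi(u_j(v))-\phi(v)$. Since $-u_j'=1+\frac12\phi'$, a change of variable gives
$$
\int_0^{2\pi}h_j\,\Big(1+\frac{\phi'}2\Big)\,dv
=\int_0^{2\pi}\psi\,du-\int_0^{2\pi}\phi\,dv=0 .
$$
The weight $1+\frac12\phi'$ is positive, so $h_j$ has at least two zeros on the circle. The four curves thus carry at least 8 solutions.
\end{proof}

\begin{example}
Neither the bound nor the bidegree can be improved.

The function $\cos(2u-v)+\eps\cos(2u-2v)$, $\eps\neq0$, of \cite{OT} gives exactly 8 solutions.

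In bidegree $(2,3)$, take $f=\cos(u+2v)+\cos(2u+3v)$. The system is equivalent to $\sin(2u+3v)=\sin(u+2v)=0$ and has 4 simple solutions.

In bidegree $(2,4)$, take $f=\cos t+\sin2t$ with $t=u+2v$. The left-hand sides of (\ref{Sys}) are $-6\cos2t$ and $6\sin t-60\cos2t$, and there are no solutions.
\end{example}

For arbitrary smooth $f$ nothing remains of the bound. By Lemma \ref{Lin} and the proof of Theorem \ref{Main}(ii), every finite subset of the torus, with any indices adding up to zero, is the set of solutions of (\ref{Sys}) for some $f$.

\section*{Appendix: umbilic points}

Let $M$ be a closed connected surface in Euclidean space $\R^3$, and let $E$ be the bundle of trace-free quadratic forms on $M$. For a $C^1$-small function $f$, define $P(f)$ as the projection of the second quadratic form of the normal graph $M_f$ to $E$ along its first quadratic form. The zeros of $P(f)$ are the umbilics of $M_f$.

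\medskip\noindent
{\bf Proposition.} {\it Let $m_1,\dots,m_N$ be distinct points of $M$, and let $\iota_1,\dots,\iota_N\in\frac12\Z$ have sum $\chi(M)$. There are smooth surfaces, arbitrarily $C^1$-close to $M$, whose umbilics are exactly these points, with these indices. If $M$ is a round sphere, the surfaces can be chosen $C^\infty$-close to it, and hence strictly convex.}

\begin{proof}
The operator $P$ is quasi-linear of order 2. Its symbol at $f=0$ is the trace-free part of $\xi^2$, which in orthonormal coordinates is $\frac12(\xi_1^2-\xi_2^2,\,2\xi_1\xi_2)$. This pair is admissible, and the map has degree 2. Thus the Euler number of $E$ is $2\chi(M)$. The index of a zero of $P(f)$ is twice the index of the principal line fields.

The tangent plane at $m_i$ is locally the graph of a function $f_i$ with vanishing 1-jet and $P(f_i)=0$. The proof of Theorem \ref{Main} now applies, with 1-jets in place of 2-jets, and with models of index $2\iota_i$ taken from Proposition \ref{Flat}.
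\end{proof}

The case of the round sphere with $N=1$, and the existence of smooth isolated umbilics of any index greater than 1, are due to Alp\"oge and Smith; see \cite{AU}.

\end{document}
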